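\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sch}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\title[Subvarieties of small degree on smooth hypersurfaces]
{A polynomial bound for middle-dimensional subvarieties of small degree on smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J70, 14C05; Secondary 14N10, 32Q45}
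\keywords{Smooth hypersurfaces, subvarieties of small degree, rigidity, jet differentials, auxiliary polynomials}

\begin{document}

\begin{abstract}
We prove that a smooth complex hypersurface of degree $d$ and dimension $2m$ contains at most $d^{c(m)}$ subvarieties of dimension $m$ and degree at most $d-2$. This range of degrees is optimal. The result contains the finiteness theorems of Colliot-Th\'el\`ene for curves on surfaces and of Starr for linear spaces, and the polynomial bound is new already for surfaces. The main step is to show that curves of small genus with balanced normal bundle, on any smooth hypersurface of large degree, are integral curves of polynomially many vector fields on a jet space of bounded order.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper bounds the number of subvarieties of small degree and middle dimension on an arbitrary smooth hypersurface. We work over $\CC$, and subvarieties are closed, reduced and irreducible.

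We begin with two finiteness theorems. Both were proved for use in counting rational points, where subvarieties of small degree have to be set aside and treated separately.

\begin{thm}[Colliot-Th\'el\`ene {\cite[Appendix]{HB}}, Starr {\cite[Appendix]{BH}}]\label{thm:known}
Let $d\ge3$. A smooth surface of degree $d$ in $\PP^3$ contains $O_d(1)$ curves of degree at most $d-2$. A smooth hypersurface of degree $d$ in $\PP^{2m+1}$ contains $O_{d,m}(1)$ linear spaces of dimension $m$.
\end{thm}

This leaves two questions. Does the first statement hold in every even dimension? And is the number of subvarieties polynomial in $d$, as the constants in point counting now are \cite{CCDN}? We answer both.

\begin{thm}[Polynomial bound in the middle dimension]\label{thm:main}
For every $m\ge1$ there is a constant $c=c(m)$ such that every smooth hypersurface $X\subset\PP^{2m+1}$ of degree $d\ge3$ contains at most $d^{c}$ subvarieties of dimension $m$ and degree at most $d-2$.
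\end{thm}

To our knowledge, finiteness in this range is new for $m\ge2$, and the polynomial bound is new for every $m$. For lines on surfaces there is Segre's bound $(d-2)(11d-6)$ \cite{Se}, and flecnode methods extend to curves of any fixed degree \cite{GZ}. The difficulty is that the degree of the subvarieties grows with $d$. So does the dimension of the spaces parametrizing them, and B\'ezout's theorem on those spaces gives bounds which are at least exponential in $d$.

\begin{remark}
One cannot replace $d-2$ by $d-1$. If $X$ contains an $m$-plane, the $(m+1)$-planes through it cut out residual cycles of degree $d-1$ which cover $X$. Also $c(m)\ge m+1$, since the Fermat hypersurface contains $1\cdot3\cdots(2m+1)\,d^{m+1}$ planes of dimension $m$. Our value of $c(m)$ is much larger, and we do not optimize it.
\end{remark}

\subsection{Rigid subvarieties}
We deduce Theorem \ref{thm:main} from a vanishing statement and a counting statement. As the subvarieties may be singular, we use the following normal bundle.

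\begin{defn}\label{def:rigid}
Let $Y$ be a subvariety of a smooth projective variety $S$. Choose a resolution $\rho:\wt Y\to Y$ on which the tangent bundle of the smooth locus of $Y$ extends to a subbundle $\cT_Y\subset\rho^*T_S$, and put $N_Y=\rho^*T_S/\cT_Y$. We call $Y$ \emph{rigid} in $S$ if $H^0(\wt Y,N_Y)=0$.
\end{defn}

This does not depend on the resolution. For smooth $Y$ it is the usual infinitesimal rigidity.

\begin{thm}\label{thm:rigid}
Let $X\subset\PP^{2m+1}$ be a smooth hypersurface of degree $d$. Every subvariety of $X$ of dimension $m$ and degree at most $d-2$ is rigid.
\end{thm}

\begin{thm}\label{thm:count}
For all integers $m,a\ge1$ there is $c=c(m,a)$ such that every smooth hypersurface in $\PP^{2m+1}$ of degree $d\ge3$ contains at most $d^c$ rigid subvarieties of dimension $m$ and degree at most $ad$.
\end{thm}

\subsection{Subvarieties of small genus}
The genus of a curve always means its geometric genus. The \emph{sectional genus} $g(Y)$ is the genus of a general linear section of $Y$ of dimension one. When it is small, no restriction on the degree is needed.

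\begin{thm}\label{thm:genus}
For every $m\ge1$ there are $\varepsilon>0$, $d_0$ and $c$ with the following property. Let $X\subset\PP^{2m+1}$ be a smooth hypersurface of degree $d\ge d_0$, and let $e\ge1$. Then at most $(de)^c$ subvarieties $Y\subset X$ of dimension $m$ satisfy
\[
\deg Y\le e,\qquad g(Y)+1\le\varepsilon d\deg Y.
\]
\end{thm}

Cutting with one general linear space turns this into a statement about curves. We write $\mu_{\max}$ and $\mu_{\min}$ for the extreme Harder--Narasimhan slopes of a vector bundle on a curve.

\begin{defn}\label{def:balanced}
Let $S\subset\PP^{n+1}$ be a smooth hypersurface of degree $d$, with $n\ge2$. A curve $C\subset S$ of genus $g$, with normalization $\gamma:\wt C\to S$, is \emph{$\varepsilon$-balanced} if
\[
g+1\le\varepsilon d\deg C\qquad\text{and}\qquad
\mu_{\max}(\gamma^*\Omega_S)\le\frac{1+\varepsilon}{n-1}\,d\deg C .
\]
\end{defn}

Thus the degree of $\gamma^*\Omega_S$ is spread almost evenly over the $n-1$ conormal directions.

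\begin{thm}\label{thm:curves}
For every $n\ge2$ there are $\varepsilon>0$, $d_0$ and $c$ such that every smooth hypersurface in $\PP^{n+1}$ of degree $d\ge d_0$ contains, for each $e\ge1$, at most $(de)^c$ curves which are $\varepsilon$-balanced and of degree at most $e$.
\end{thm}

It is known that curves of small genus on such a hypersurface satisfy an algebraic differential equation \cite{GG,Di,Me,De2}. To count them we need $n-1$ independent equations, and we need them over every subvariety of $S$. We construct jet differentials with an almost optimal negative twist, and show that they vanish to high order at the jets of a balanced curve. Their derivatives provide the missing equations.

The construction uses the Schur decomposition of jet bundles, as in \cite{GG,Me}, and Demailly's probabilistic view of jets of high order \cite{De2}. Jets and foliations were used by Hwang \cite{Hw} to count curves through a general point. Subvarieties of large sectional genus are handled by classical arguments of Castelnuovo and Halphen.

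A geometric inequality announced by OpenAI is reported in \cite{Ent} to give finiteness of rational and elliptic curves on every surface of general type. We do not use it. Our concern is the dependence on $d$, and Theorem \ref{thm:main} has no hypothesis on the genus.

\subsection*{Notation}
The degree of a closed set is the sum of the degrees of its irreducible components. Products carry the Segre embedding, and affine sets have the degree of their closure. Implied constants depend only on the dimensions of the ambient spaces, unless stated otherwise. We write $H$ or $\cO(1)$ for the hyperplane bundle and its pullbacks. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, the corresponding Schur functor is $\Sch_\lambda$.

\section{Preliminaries}

We use the following degree estimates throughout.

\begin{lem}\label{lem:degrees}
Fix a product of affine and projective spaces, and let $\Delta\ge2$.
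\begin{enumerate}
\item A closed set defined by any number of polynomials of degree at most $\Delta$ has degree $\Delta^{O(1)}$. So do the intersection of two closed sets of degree at most $\Delta$, and the closure of the image, or the preimage, of such a set under a projection.
\item Let $V$ be irreducible of degree at most $\Delta$. Its singular locus and its Nash blow-up have degree $\Delta^{O(1)}$. Given polynomial $1$-forms of degree at most $\Delta$, the smooth points where they have less than their generic rank on $T_V$ lie in a proper closed subset of $V$ of degree $\Delta^{O(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from B\'ezout's inequality \cite[\S12.3]{Fu}. The cones over generic linear projections of $V$ have degree at most $\Delta$. They cut out $V$, and also its tangent space at each smooth point. So the loci in (2) are described by minors of Jacobian matrices. The Nash blow-up, that is, the closure of the graph of the Gauss map, is a component of a set described by such minors.
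\end{proof}

Recall the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{La}. If $L$ is nef and big on a smooth projective variety $V$, then $H^i(V,K_V\otimes L)=0$ for $i>0$. Dually, $H^i(V,L^{-1})=0$ for $i<\dim V$. We need two consequences, the second in the style of \cite{De1}.

\begin{lem}\label{lem:vanishing}
Let $V$ be smooth and projective with $1\le\dim V\le n$, and let $H$ be a big and globally generated line bundle on $V$. Put $p(t)=h^0(V,K_V\otimes H^t)$.
\begin{enumerate}
\item For integers $t\ge n+1$ and $t'\ge1$ we have $p(t)>0$ and $p(t')\ll_n(1+t'/t)^n\,p(t)$.
\item If $G$ is a globally generated bundle of rank $n$, then for all $\lambda$ and all $i,t\ge1$,
\[
H^i\big(V,K_V\otimes\Sch_\lambda G\otimes(\det G)^{n-1}\otimes H^t\big)=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
On positive integers, $p$ is nonnegative and nondecreasing. By vanishing it agrees there with a nonzero polynomial of degree at most $n$. Lagrange interpolation at the nodes $i\lfloor t/(n+1)\rfloor$, for $1\le i\le n+1$, gives (1).

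On the flag bundle of $G$, let $L^\lambda$ be the line bundle with direct image $\Sch_\lambda G$. It has no higher direct images. The bundle $L^\lambda\otimes(\det G)^{n-1}$ is the relative canonical bundle times $L^{\lambda+(2n-2,2n-4,\dots,0)}$. The last factor is nef and relatively ample, so its product with $H^t$ is nef and big. This gives (2).
\end{proof}

The next proposition counts rigid subvarieties once they have been placed in a family with boundedly many parameters.

\begin{prop}\label{prop:family}
Let $S\subset\PP^N$ be a smooth subvariety, and let $V\subset\PP^L\times S$ be closed of degree at most $\Delta$, where $\Delta\ge2$. At most $\Delta^{O_{L,N}(1)}$ rigid subvarieties of $S$ occur as irreducible components of the fibres $V_t$, $t\in\PP^L$.
\end{prop}

\begin{proof}
If $Y$ is a component of $V_t$ and $\{t\}\times Y\subset V'\subset V$ with $V'$ closed, then $Y$ is a component of $V'_t$. So we may assume that $V$ is irreducible and argue by induction on $\dim V$. Let $T\subset\PP^L$ and $W\subset S$ be its images. Let $V^\circ$ be the open set where $V$ is smooth and the two projections have ranks $\dim T$ and $\dim W$.

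Let $\widehat V$ be the Nash blow-up of $V$, with tautological bundle $\cT$. Let $B\subset T$ be the union of the singular locus of $T$ and the image of the locus in $\widehat V$ where $\cT\to T_{\PP^L}$ has rank less than $\dim T$. The differential of the map from a resolution of $\widehat V$ to $\PP^L$ factors through $\cT$. Hence $B\ne T$ by generic smoothness. By Lemma \ref{lem:degrees}, the set $V\setminus V^\circ$ and the preimage of $B$ lie in a proper closed subset of $V$ of degree $\Delta^{O(1)}$. Induction applies to this subset.

It remains to consider a rigid component $Y$ of $V_t$ such that $t\notin B$ and $\{t\}\times Y$ meets $V^\circ$. Choose $\wt Y$ as in Definition \ref{def:rigid}, and so that it maps to $\widehat V$. On $\wt Y$ we have a surjection $\cT\to T_tT\otimes\cO$. At a general point its kernel is the tangent space of $Y$. Thus $\cT\to N_Y$ factors through the trivial bundle $T_tT\otimes\cO$, and so it vanishes by rigidity. It follows that $\dim W=\dim Y$, that is, $Y=W$. This accounts for at most one further subvariety.
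\end{proof}

\section{Subvarieties of middle dimension}\label{sec:middle}

In this section $X=\{f=0\}\subset\PP^{2m+1}$ is smooth of degree $d\ge3$, and $Y\subset X$ is a subvariety of dimension $m$ and degree $e$. We prove Theorem \ref{thm:rigid}, and reduce the other results to Theorem \ref{thm:curves}.

\subsection{The normal bundle}
Choose general coordinates $(x_0:\dots:x_m:y_0:\dots:y_m)$. Then the projection $\pi:Y\to\PP^m$ given by $x$ is finite. The projection given by $(x,y_0)$ is birational onto a hypersurface $P(x,y_0)=0$ of degree $e$. Since $X$ is smooth, its polars have no common zero. Hence the $m+1$ general polars $A_i=\partial f/\partial y_i$ have no common zero on $Y$, and they define a finite map $\varphi:Y\to\PP^m$.

On $\wt Y$, let $\mathcal N$ be the quotient of the pullback of $T_{\PP^{2m+1}}$ by $\cT_Y$. Then $N_Y$ is the kernel of $df:\mathcal N\to\cO(d)$. The vectors $\partial/\partial y_i$ give a generically bijective map $\cO(1)^{m+1}\to\mathcal N$. It restricts to a generically bijective map
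\begin{equation}\label{eq:syz}
E(1)\longrightarrow N_Y,\qquad
E=\ker\big(\cO^{m+1}\xrightarrow{(A_i)}\cO(d-1)\big)=\varphi^*\big(\Omega_{\PP^m}(1)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Write a section of $N_Y$ as $\sum v_i\,\partial/\partial y_i$, where the $v_i$ are rational sections of $\cO(1)$ and $\sum v_iA_i=0$.

The vectors $\partial/\partial y_i$ span the kernel of the differential of the linear projection. So the cokernel of $\cO(1)^{m+1}\to\mathcal N$ equals the cokernel of $\cT_Y\to\pi^*T_{\PP^m}$. This is a quotient of the cokernel of $T_{\wt Y}\to\pi^*T_{\PP^m}$, and is therefore killed by the Jacobian determinant. At a point of codimension one on the normalization of $Y$, the Jacobian generates the different of $\pi$, which divides $\partial P/\partial y_0$. Hence the products $v_i\,\partial P/\partial y_0$ are regular sections of $\cO(e)$ on the normalization. They form a section of $E(e)$ on $\wt Y$.

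The Koszul complex of the $A_i$ gives an exact sequence
\[
0\to F_{m-1}\to\dots\to F_0\to E(e)\to0,
\]
where $F_i$ is a sum of copies of $\cO(e-(i+1)(d-1))$. If $e\le d-2$, all these twists are negative. Then $H^i(\wt Y,F_i)=0$ for $0\le i\le m-1$ by Kawamata--Viehweg vanishing. So $H^0(\wt Y,E(e))=0$, and all $v_i$ vanish.
\end{proof}

\subsection{Cutting down to curves}

\begin{prop}\label{prop:balanced}
Let $0<\varepsilon\le1/(2m)$ and $d\ge m^2/\varepsilon$, and suppose that $g(Y)+1\le\varepsilon de$. For a general linear space $\Lambda$ of dimension $m+2$, the curve $C=Y\cap\Lambda$ is $\varepsilon$-balanced in the smooth hypersurface $S=X\cap\Lambda$ of $\Lambda$.
\end{prop}

\begin{proof}
By Bertini's theorem, the preimage $\wt C$ of $\Lambda$ in $\wt Y$ is smooth and connected, so it is the normalization of $C$. The map from $T_{\wt Y}$ to the normal bundle of $\Lambda$ is onto along $\wt C$, and it factors through $\cT_Y$. Hence $\gamma^*T_S\to N_Y|_{\wt C}$ is onto. Its kernel is a line bundle containing $T_{\wt C}$. By \eqref{eq:syz},
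\begin{equation}\label{eq:mumax}
\mu_{\max}(\gamma^*\Omega_S)\le\max\big\{2g(Y)-2,\ -\mu_{\min}(E|_{\wt C})\big\}.
\end{equation}

The bundle $\Omega_{\PP^m}$ is stable, and finite pullback to a normal variety preserves semistability \cite[Lemma 3.2.2]{HL}. So $E$ is semistable with respect to $H^{m-1}$, of slope $-(d-1)e/m$. We claim that consecutive Harder--Narasimhan slopes of $E|_{\wt C}$ differ by at most $e$. This is the Grauert--M\"ulich argument \cite[\S3.1]{HL}, which we recall because $H$ need not be very ample on $\wt Y$.

We may assume $m\ge2$. The pairs $(y,\Lambda)$ with $\rho(y)\in\Lambda$ form a Grassmann bundle $I\to\wt Y$. On $\wt C\times\{\Lambda\}$, its relative tangent bundle is a sum of copies of the pullback of $\Omega_\Lambda(1)$. As $\Omega_\Lambda(2)$ is globally generated, this bundle has $\mu_{\min}\ge-e$. Suppose a step $F$ of the relative Harder--Narasimhan filtration has a gap greater than $e$. Then its derivative $T_{I/\wt Y}\to\Hom(F,E/F)$ vanishes on the general curve. So $F$ is constant along the fibres of $I\to\wt Y$, and comes from a subsheaf of $E$ which contradicts semistability. This proves the claim.

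Thus $-\mu_{\min}(E|_{\wt C})\le de/m+me\le(1+\varepsilon)de/m$. Also $2g(Y)-2\le de/m$. Since $\dim S=m+1$, the proposition follows from \eqref{eq:mumax}.
\end{proof}

\subsection{Large sectional genus}
The next lemma is classical in substance. It combines Castelnuovo's method with a weak form of the lifting theorems of Laudal \cite{Lau} and Chiantini--Ciliberto \cite{CC}.

\begin{lem}\label{lem:halphen}
Let $s\ge1$ be an integer, and suppose that $e>s(s+1)$ and $g(Y)>e(2e/s+s)$. Then there are forms $F_1,\dots,F_m$ of degree at most $s$ which vanish on $Y$, and whose common zero set has dimension $m+1$ at a general point of $Y$.
\end{lem}

\begin{proof}
Let $Y'\subset\PP^{m+2}$ be a general projection of $Y$. It has the same degree and sectional genus. We first show that it lies on a hypersurface of degree at most $s$.

Let $\Pi$ be a general plane, let $\Gamma=Y'\cap\Pi$, and let $h$ be the Hilbert function of $\Gamma$. We use three facts from \cite[Chapter 3]{Ha}. Every $r$-element subset of $\Gamma$ has Hilbert function $\min\{r,h\}$. Moreover,
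\[
h(i+j)\ge\min\{e,h(i)+h(j)-1\},\qquad g(Y)\le\sum_{i\ge1}(e-h(i)).
\]
If $\Gamma$ lay on no curve of degree $s$, we would have $h(s)-1\ge s^2/2$. Then $h(i)=e$ for $i\ge s\lceil2e/s^2\rceil$, contrary to the hypothesis on $g(Y)$.

So let $D\subset\Pi$ be a curve of least degree $s'\le s$ through $\Gamma$. If $D$ were reducible, a component of some degree $s''<s'$ would contain at least $es''/s'>s''(s+1)$ points of $\Gamma$. That is at least $\binom{s''+2}{2}=h(s'')$ points, which the first fact forbids. Hence $D$ is irreducible, and it is unique by B\'ezout's theorem.

Write the planes near $\Pi$ as graphs of linear maps $L:\CC^3\to\CC^m$. Choose equations $F_L$ of the corresponding curves which depend holomorphically on $L$. Fix $v\in\CC^m$. For a linear form $\ell$ on $\Pi$, let $G_\ell$ be the derivative of $F_L$ at $L=0$ in the direction $\ell\otimes v$.

If $q\in\Gamma$ and $\ell(q)=0$, then $q$ stays in the moving plane, so $G_\ell(q)=0$. By linearity in $\ell$, the form $\ell G_{\ell'}-\ell'G_\ell$ vanishes on $\Gamma$ for all $\ell,\ell'$. It has degree $s'+1$ and $e>s'(s'+1)$, so it vanishes on $D$. Therefore $G_\ell(q)=0$ for every $q\in D$ with $\ell(q)=0$.

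The directions $\ell\otimes v$ with $\ell(q)=0$ span the tangent space to the family of planes through $q$. Consider the divisor $\{(q,\Pi):q\in D\}$ in the variety of incident pairs $(q,\Pi)$. We have shown that its general tangent space contains that of the fibre over $q\in\PP^{m+2}$. So this divisor is the preimage of a hypersurface in $\PP^{m+2}$. The general plane section of that hypersurface is $D$. Hence it has degree $s'$ and contains $Y'$.

Now take general coordinates $(x_0:\dots:x_{m+1}:y_1:\dots:y_m)$ on $\PP^{2m+1}$, and apply this to each projection $(x,y_i)$. We obtain nonzero forms $F_i(x,y_i)$ of degree at most $s$ vanishing on $Y$. The image of $Y$ under $x$ is a hypersurface of degree $e>s$. So each $F_i$ involves $y_i$, and its leading coefficient in $y_i$ does not vanish on $Y$. Near a general point of $Y$, the common zero set therefore has finite fibres over $\PP^{m+1}$. Being cut out by $m$ equations, it has dimension $m+1$ there.
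\end{proof}

\subsection{Proofs of the main results, given Theorem \ref{thm:curves}}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Take the constants of Theorem \ref{thm:curves} for $n=m+1$. Decrease $\varepsilon$ and increase $d_0$ so that Proposition \ref{prop:balanced} applies. Given any finite set of subvarieties as in the statement, choose one $\Lambda$ which is general for all of them. Their sections by $\Lambda$ are distinct $\varepsilon$-balanced curves of degree at most $e$ on $X\cap\Lambda$. So the set has at most $(de)^c$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\varepsilon$ be as in Theorem \ref{thm:genus}, and put $s=\lceil4a/\varepsilon\rceil$. Assume first that $d$ is large in terms of $m$ and $a$. Let $Y$ be rigid of degree $e\le ad$. By Theorem \ref{thm:genus}, we may suppose that $g(Y)+1>\varepsilon de$. Since $g(Y)+1\le e^2$, we have $e>\varepsilon d>s(s+1)$. Moreover,
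\[
e(2e/s+s)\le\varepsilon de/2+es<g(Y).
\]
Lemma \ref{lem:halphen} provides forms $F_1,\dots,F_m$. Each component of their zero set which contains $Y$ has dimension $m+1$ and degree at most $s^m<d$. By the Lefschetz hyperplane theorem, every subvariety of $X$ of dimension $m+1$ has degree divisible by $d$. So none of these components lies in $X$, and $Y$ is a component of $X\cap\{F_1=\dots=F_m=0\}$.

After multiplying by general linear forms, we may take all $F_i$ of degree $s$. These intersections are the fibres of a family of degree $O_{m,a}(d)$ with $O_{m,a}(1)$ parameters. Proposition \ref{prop:family} gives the bound.

If $d=O_{m,a}(1)$, then $Y$ is a component of the zero set of $m+1$ forms of the bounded degree $ad$, and Proposition \ref{prop:family} applies directly.
\end{proof}

Theorem \ref{thm:main} follows from Theorem \ref{thm:rigid} and the case $a=1$ of Theorem \ref{thm:count}.

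\section{Counting balanced curves}

We now prove Theorem \ref{thm:curves}. Throughout, $S=\{f=0\}\subset\PP^{n+1}$ is smooth of degree $d$, and $n\ge2$.

\subsection{Weighted monomials}
Consider variables $u_{a,j}$ of weight $j$, for $1\le a\le n$ and $1\le j\le k$. Let $\mathcal P_M$ be the space of polynomials which are homogeneous of weight $M$, and let $R=\dim\mathcal P_M$. The group $\GL_n$ acts on it through the index $a$. The word \emph{degree} refers to the ordinary degree. Put
\[
h_k=\sum_{j=1}^k\frac1j,\qquad \nu=\frac{Mh_k}{nk},\qquad \kappa=\frac1{16n},\qquad \eta=\kappa\nu,\qquad \tau=(1-2\kappa)\nu .
\]
We take $M$ so divisible that $\eta$ is an even integer. Note that $M/\eta\ll k$. In the next lemma, and in the proof of Proposition \ref{prop:aux} until $k$ is fixed, implied constants depend only on $n$.

\begin{lem}\label{lem:monomials}
For $k$ large, and $M$ large in terms of $k$, the following hold.
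\begin{enumerate}
\item The mean of $(D/\nu)^{2n}$ over the monomials of $\mathcal P_M$ is $O(1)$, where $D$ is the degree of the monomial.
\item Take any set of variables containing at most $n-2$ of each weight. The proportion of monomials of degree at least $(n-\frac32)\nu$ in these variables is $O(1/\log k)$.
\item The irreducible summands $\Sch_\lambda\CC^n$ of $\mathcal P_M$ with $\lambda_n<\tau$ have total dimension $O(k^{-2n}R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l_{a,j}$ be the exponents of a uniformly random monomial. As $M\to\infty$, the vector $(jl_{a,j}/M)$ becomes uniformly distributed on the standard simplex. It suffices to prove the estimates for this limit law. So we take
\[
\frac{l_{a,j}}M=\frac{\xi_{a,j}}{j\,\Xi},\qquad \Xi=\sum_{a,j}\xi_{a,j},
\]
where the $\xi_{a,j}$ are independent exponential variables of mean one.

The vector $(\xi_{a,j}/\Xi)$ is independent of $\Xi$. Hence
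\[
\|D/M\|_{2n}=\frac{\|\sum\xi_{a,j}/j\|_{2n}}{\|\Xi\|_{2n}}\ll\frac{h_k}{k},
\]
which is (1). In (2), the sum of $\xi_{a,j}/j$ over the chosen variables has mean at most $(n-2)h_k$ and variance $O(1)$. Also $\Xi/(nk)$ has mean $1$ and variance $1/(nk)$. So (2) follows from Chebyshev's inequality.

For (3), note that $\Xi>(1+\kappa)nk$ has probability exponentially small in $k$. For $t>0$,
\[
\Pr\Big(\sum_j\frac{\xi_{n,j}}j\le(1-\kappa^2)h_k\Big)
\le \exp\big(t(1-\kappa^2)h_k\big)\prod_{j=1}^k\Big(1+\frac tj\Big)^{-1}\le\exp(t^2-t\kappa^2h_k).
\]
Take $t=3n/\kappa^2$, and let $I$ be the ideal $(u_{n,1},\dots,u_{n,k})$. Since $\tau+\eta=(1-\kappa)\nu$, only $O(k^{-3n}R)$ monomials lie outside $I^{\tau+\eta}$.

For $\theta\in\CC^{n-1}$, let $\sigma_\theta$ be the substitution $u_{n,j}\mapsto u_{n,j}+\sum_{a<n}\theta_au_{a,j}$. Fix $T\subset\CC$ with $\lfloor M/\eta\rfloor+1$ elements. The polynomials $Q\in\mathcal P_M$ with $\sigma_\theta Q\in I^{\tau+\eta}$ for all $\theta\in T^{n-1}$ form a subspace of codimension $O(k^{-2n}R)$. Let $Q$ belong to it.

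Differentiating $\sigma_\theta Q$ in $\theta_a$ amounts to applying $\sum_ju_{a,j}\partial/\partial u_{n,j}$, which lowers the $I$-adic order by at most one. Hence the class of $\sigma_\theta Q$ modulo $I^\tau$ vanishes to order at least $\eta$ at each point of $T^{n-1}$. It is a polynomial in $\theta$ of degree at most $M<\eta\,\#T$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, it is identically zero.

The products of the $\sigma_\theta$ with elements stabilizing $I$ are dense in $\GL_n$. So the module generated by $Q$ lies in $I^\tau$. Each of its highest weights therefore has $\lambda_n\ge\tau$, and (3) follows.
\end{proof}

\subsection{The auxiliary polynomial}
Let $z_1,\dots,z_{n+1}$ be general affine coordinates. Let $S^{\rm aff}$ be the affine part of $S$, and let $U\subset S^{\rm aff}$ be the open set where $\partial f/\partial z_{n+1}\ne0$. We consider only curves which meet $U$ and on which $z_1$ is nonconstant. This can be arranged for any given finite set of curves.

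Let $J_kS\to S$ be the bundle of $k$-jets of parametrized curves. Over $U$ it has fibre coordinates $u_{a,j}=z_a^{(j)}$, with $a\le n$. The functions of weight $M$ on its fibres form the Green--Griffiths bundle $E_M$, of rank $R$. It has a filtration with graded pieces
\begin{equation}\label{eq:graded}
\Sym^{l_1}\Omega_S\otimes\dots\otimes\Sym^{l_k}\Omega_S,\qquad \sum_j jl_j=M;
\end{equation}
see \cite{GG}. Their sum is the bundle associated with $\Omega_S$ and the representation $\mathcal P_M$.

Put $J^j=S^{\rm aff}\times\Aff^{(n-1)j}$. Over $U$ we identify it with the set of $j$-jets parametrized by $z_1$. A curve $C$ has a lift $C^{[j]}\subset J^j$, given by the derivatives of $z_2,\dots,z_n$ with respect to $z_1$. For $Z\subset J^k$, let $Z_j$ be the closure of its image in $J^j$.

\begin{prop}\label{prop:aux}
There are $k$, $\varepsilon>0$ and $d_0$, depending only on $n$, such that the following holds for $d\ge d_0$. Let $Z\subset J^k$ be a subvariety of degree $\Delta$ such that $Z_0$ meets $U$ and
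\[
0<\dim Z_0<\dim Z_1<\dots<\dim Z_k .
\]
Then there is a polynomial of degree $O(d\Delta)$ which does not vanish identically on $Z$, and which vanishes on every lift $C^{[k]}\subset Z$ of an $\varepsilon$-balanced curve.
\end{prop}

\begin{proof}
Let $W\subset S$ be the closure of $Z_0$, of dimension $w$ and degree $\delta\le\Delta$. Let $\rho:\wt W\to W$ be a resolution, with canonical bundle $K$, and put $p(t)=h^0(\wt W,K(t))$.

We first choose $k$ large, and then $\varepsilon$ small and $d_0$ large in terms of $k$. Finally we take $M=O_k(\delta)$ such that Lemma \ref{lem:monomials} applies and $\eta\ge\max\{\delta,4n\}$. Put
\[
b=(\tau-\eta)d=(1-3\kappa)\nu d,\qquad t_1=\eta d/2,\qquad \mu=(n-\tfrac32)\nu .
\]

\smallskip
\emph{Step 1: there are many jet differentials on $\wt W$.} We claim that
\begin{equation}\label{eq:many}
h^0\big(\wt W,K\otimes\rho^*E_M(-b)\big)\ge\tfrac12R\,p(t_1).
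\end{equation}
The function $h^0-h^1$ is superadditive in short exact sequences. So we may estimate it on the summands $F_\lambda=K\otimes\rho^*\Sch_\lambda\Omega_S(-b)$ of the graded pieces.

The bundle $G=\Omega_S(2)$ is globally generated, and $\det G=\cO(d+n-2)$. Write $\lambda'=\lambda-(\lambda_n,\dots,\lambda_n)$. Since $K_S=\cO(d-n-2)$ and $|\lambda|\le M$,
\[
F_\lambda=K\otimes\rho^*\Sch_{\lambda'}G\,(t_\lambda),\qquad t_\lambda\ge(\lambda_n-\tau+\eta)d-(n+2)M .
\]
By Lemma \ref{lem:vanishing}(2), the bundle $K\otimes\rho^*\Sch_{\lambda'}G\,(t)$ has no higher cohomology for $t\ge2nd$.

If $\lambda_n\ge\tau$, then $t_\lambda\ge t_1\ge2nd$, because $d$ is large in terms of $k$. In this case $h^1(F_\lambda)=0$, and global generation gives $h^0(F_\lambda)\ge\rk(F_\lambda)\,p(t_1)$.

For every $\lambda$ we have $t_\lambda\ge-2Md$, so $H^1(F_\lambda(3Md))=0$. For a general divisor $B\in|3MdH|$ on $\wt W$, this gives $h^1(F_\lambda)\le h^0(B,F_\lambda(3Md))$. The bundle $T_S(2d)$ is globally generated, since $T_S=\bigwedge^{n-1}\Omega_S\otimes K_S^{-1}$. Consequently
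\begin{equation}\label{eq:embed}
\Omega_S^{\otimes D}\ \text{ is a subbundle of a sum of copies of }\cO(2dD).
\end{equation}
Projecting generically to $\rk F_\lambda$ of these copies, we find
\[
h^1(F_\lambda)\le\rk(F_\lambda)\,h^0\big(B,K(5Md)\big)\le\rk(F_\lambda)\,p(5Md)\ll k^n\rk(F_\lambda)\,p(t_1).
\]
Here we used $H^1(K(2Md))=0$ and Lemma \ref{lem:vanishing}(1). By Lemma \ref{lem:monomials}(3), the summands with $\lambda_n<\tau$ have total rank $O(k^{-2n}R)$. This proves \eqref{eq:many} for large $k$.

\smallskip
\emph{Step 2: one of them has small order along $Z$.} Let $\widehat Z\subset J_kS|_{W\cap U}$ be the closure of the set of all reparametrizations of jets in $Z$. It is irreducible, and its image in $J_jS$ has dimension $\dim Z_j+j$. These dimensions increase by at least two at each step. So $\CC(\widehat Z)$ has a transcendence basis $\mathcal B$ over $\CC(W)$ consisting of variables $u_{a,j}$, with at least two of each weight.

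The \emph{order} of a jet differential at a jet will mean its order of vanishing within the fibre of $J_kS\to S$. Let $\mathcal E\subset\rho^*E_M$ be the subsheaf of elements of order at least $\mu$ at the generic point of $\widehat Z$.

Consider a nonzero polynomial of degree less than $\mu$ in the variables outside $\mathcal B$. One of its partial derivatives of order less than $\mu$ is a nonzero polynomial in $\mathcal B$ alone, and this does not vanish on $\widehat Z$. So $\mathcal E$ meets the space of such polynomials trivially. By Lemma \ref{lem:monomials}(2), we get $\rk\mathcal E\ll R/\log k$.

Let $r_l$ be the rank of the subsheaf induced by $\mathcal E$ in the piece \eqref{eq:graded}, and put $D_l=\sum_jl_j$. By \eqref{eq:embed}, this subsheaf embeds in $r_l$ copies of $\cO(2dD_l)$. Using Lemma \ref{lem:vanishing}(1), then the Cauchy--Schwarz inequality and Lemma \ref{lem:monomials}(1), we obtain
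\[
h^0\big(K\otimes\mathcal E(-b)\big)\le\sum_lr_l\,p(2dD_l)
\ll p(t_1)\sum_lr_l\Big(1+\frac{D_l}\nu\Big)^n\ll\frac{R\,p(t_1)}{\sqrt{\log k}} .
\]
We now fix $k$ so large that this is less than the bound in \eqref{eq:many}. Then $K\otimes\rho^*E_M(-b)$ has a section $\omega$ of order less than $\mu$ at the generic point of $\widehat Z$.

\smallskip
\emph{Step 3: the section is given by polynomials.} A general linear projection maps $W$ finitely and birationally onto a hypersurface $W'\subset\PP^{w+1}$ of degree $\delta$. The direct image of $K$ on $W'$ lies in the dualizing sheaf $\cO_{W'}(\delta-w-2)$. Hence $\rho_*K\subset\cO_W(\delta-w-2)$, and we may view $\omega$ as a section of $E_M(\delta-w-2-b)$ on $W$.

Locally, $E_M$ is generated by monomials in the derivatives of ratios of homogeneous coordinates. Express these in the $u_{a,j}$ by implicit differentiation. The resulting coefficients have poles of order $O(M)$ along the divisor of $\partial f/\partial z_{n+1}$, and of order $O(Md)$ at infinity. After multiplication by a common power of $\partial f/\partial z_{n+1}$, the coefficients of $\omega$ are therefore sections of $K(t)$ with $t=O(Md)$. They give sections of $\cO_{W'}(t+\delta-w-2)$, which are restrictions of forms because $W'$ is a hypersurface of positive dimension.

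Thus, over $W\cap U$ and up to a unit, $\omega$ is a polynomial in $z$ and $u$ of degree $O(Md+\delta)=O(d\Delta)$.

\smallskip
\emph{Step 4: the section has large order along balanced curves.} Let $C\subset W$ be $\varepsilon$-balanced, of degree $e$ and genus $g$. Let $q$ be a general point of $\wt C$. We claim that $\omega$ has order at least $\mu$ at the $k$-jet of every local parametrization of $C$ at $q$.

By Riemann--Roch, any $k$-jet of a local parameter at $q$ is realized by a rational function $x$ of degree at most $2g+k$. The zero divisor $\Theta$ of $dx$ has degree $O_k(g+1)$. Differentiation with respect to $x$ defines a rational section of $\gamma^*J_kS$. The $j$th derivative of a regular function has poles bounded by $2j\Theta$.

Suppose that $\omega$ has finite order $\mu_0$ at the generic point of this section. Split its Taylor form of degree $\mu_0$ according to the degrees $(\mu_1,\dots,\mu_k)$ in the variables of weights $1,\dots,k$. Take a nonzero component with $\sum j\mu_j$ maximal. A change of coordinates on $S$ acts on the tangent space to the fibre of $J_kS$ by a block triangular matrix, whose diagonal blocks are the Jacobian matrix. So this component is a nonzero rational section of
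\[
\bigotimes_{j=1}^k\Sym^{\mu_j}\gamma^*\Omega_S\ \otimes\ \cO(\delta-w-2-b).
\]
Its local coefficients are polynomials of weight at most $M$ in the derivatives of local coordinates, with regular coefficients. Hence its poles are bounded by $2M\Theta$.

In characteristic zero, $\mu_{\max}$ is additive in tensor products \cite[Theorem 3.1.4]{HL}. Since $\delta\le\eta d$ and $M\ll k\nu$, we conclude that
\[
\mu_0\,\frac{1+\varepsilon}{n-1}\,de\ \ge\ (b-\delta)e-2M\deg\Theta\ \ge\ \big(1-4\kappa-O_k(\varepsilon)\big)\nu de .
\]
Now $(n-1)(1-4\kappa)>n-\frac54$. So $\mu_0\ge\mu$ if $\varepsilon$ is small in terms of $k$. The order at $q$ is at least the generic order, and the claim follows.

\smallskip
By Step 2, some partial derivative of $\omega$ in the variables $u$, of order less than $\mu$, does not vanish identically on $\widehat Z$. So its composition with some fixed reparametrization does not vanish identically on $Z$. A fixed reparametrization acts linearly on $u$, so by Step 3 this composition is a polynomial of degree $O(d\Delta)$. By Step 4, it vanishes on every lift $C^{[k]}\subset Z$ of an $\varepsilon$-balanced curve.
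\end{proof}

\subsection{Integral curves of vector fields}
When Proposition \ref{prop:aux} does not apply, the curves will be integral curves of a vector field. We then recover them by linear algebra, as in the theory of extactic curves \cite{Pe}.

\begin{lem}\label{lem:field}
Let $\xi$ be a polynomial vector field of degree at most $\Delta$ on the affine space containing $J^j$. Consider the rigid curves $C\subset S$ of degree at most $e$ such that $\xi$ is tangent to $C^{[j]}$ and not identically zero on it. There are at most $(de\Delta)^{O_{n,j}(1)}$ of them.
\end{lem}

\begin{proof}
Let $z$ be a general point of $C^{[j]}$. By B\'ezout's theorem, a polynomial $Q$ of degree at most $e$ on $\Aff^{n+1}$ vanishes on $C$ if and only if $(\xi^iQ)(z)=0$ for $0\le i\le e^2$. Such polynomials cut out the affine part of $C$. So a point $q\in S^{\rm aff}$ lies on $C$ exactly when the functional $Q\mapsto Q(q)$ is in the span of the functionals $Q\mapsto(\xi^iQ)(z)$.

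For $r\le e^2+1$, let $V_r\subset J^j\times S^{\rm aff}$ be the set of pairs $(z,q)$ for which all these functionals together span a space of dimension at most $r$. It is defined by minors of degree $(e\Delta)^{O(1)}$, so it has degree $(de\Delta)^{O(1)}$. If $r$ is the rank of the functionals $Q\mapsto(\xi^iQ)(z)$, then the fibre of $V_r$ over $z$ is the affine part of $C$. Apply Proposition \ref{prop:family} to the closure of each $V_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Take $k$, $\varepsilon$ and $d_0$ from Proposition \ref{prop:aux}. We first check that $\varepsilon$-balanced curves are rigid, after decreasing $\varepsilon$ and increasing $d_0$. The bundle $N_C^*\subset\gamma^*\Omega_S$ has rank $n-1$, and its quotient maps nontrivially to $K_{\wt C}$. Hence
\[
\deg N_C^*\ge(d-n-2-2\varepsilon d)\deg C .
\]
A nonzero section of $N_C$ would give a subbundle of $N_C^*$ of rank $n-2$ and at least this degree. But such a subbundle has degree at most $\frac{n-2}{n-1}(1+\varepsilon)d\deg C$. This is a contradiction for $\varepsilon$ small and $d$ large.

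Fix a finite set of $\varepsilon$-balanced curves of degree at most $e$, and choose the coordinates accordingly. We show by induction on $\dim Z$ that a subvariety $Z\subset J^k$ of degree $\Delta$ contains the lifts of at most $(de\Delta)^{O(1)}$ of them. The theorem is the case $Z=J^k$. We may assume that $Z$ contains at least one lift.

If the dimensions of the $Z_j$ are strictly increasing, intersect $Z$ with the hypersurface given by Proposition \ref{prop:aux}, and apply induction to the components.

Otherwise $\dim Z_j=\dim Z_{j-1}$ for some $j\ge1$. The contact forms
\[
dz_a^{(i)}-z_a^{(i+1)}\,dz_1\qquad(2\le a\le n,\ 0\le i<j)
\]
vanish on every lift $C^{[j]}$. Let $Z_j^\circ$ be the dense open set of points over $U$ where $Z_j$ is smooth, the map to $J^{j-1}$ is an immersion, and the contact forms have their generic rank on $T_{Z_j}$. On $Z_j^\circ$, these forms and $dz_1$ span the cotangent space. So their common kernel has rank at most one.

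If some $C^{[j]}\subset Z_j$ meets $Z_j^\circ$, the rank is exactly one. By Cramer's rule, the kernel is then spanned generically by a polynomial vector field $\xi$ of degree $(d\Delta)^{O(1)}$. Remove its zeros from $Z_j^\circ$. Lemma \ref{lem:field} counts the curves whose lifts meet the remaining open set.

By Lemma \ref{lem:degrees}, all the other lifts lie in a proper closed subset of $Z$ of degree $(d\Delta)^{O(1)}$, and induction applies to its components. The induction has at most $\dim J^k=O_n(1)$ steps, so all exponents depend only on $n$.
\end{proof}

\end{document}
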